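\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\tr}{\tilde{\rho}}
\allowdisplaybreaks

\begin{document}
\title{Global large solutions of the compressible Navier--Stokes equations on curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the isentropic compressible Navier--Stokes equations with constant shear viscosity and second viscosity $\lambda=b\rho^\beta$ have a unique global strong solution on every complete surface of bounded geometry, for all $\beta\geq1$ and $\gamma>1$. The initial density is positive, and the data are of arbitrary size and have no symmetry. The density is bounded from above uniformly in time. On closed surfaces without Killing fields and on the hyperbolic plane, the fluid comes to rest exponentially fast. On the round sphere it converges to a rigid rotation, and above an explicit angular momentum two polar vacuum domains form as time goes to infinity.
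\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a connected, oriented, complete surface without boundary, with Gauss curvature $K$. We assume that $\Sigma$ has \emph{bounded geometry}: the injectivity radius is positive, and $K$ and each of its covariant derivatives are bounded. Examples are all closed surfaces, the plane, the cylinder and the hyperbolic plane. We study the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+\nabla_uu)+\nabla P=\dv\big(2\mu Su+\lambda(\rho)(\dv u)g\big),
\end{array}\right.
\end{equation}
on $\Sigma\times(0,\infty)$, with
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The unknowns are the density $\rho$ and the tangent velocity field $u$, and $Su$ is the symmetric part of the covariant derivative $\nabla u$. The coefficients are those of the Vaigant--Kazhikhov model,
\begin{equation}\label{laws}
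P=a\rho^\gamma,\qquad \lambda=b\rho^\beta,\qquad a,b,\mu>0,\quad \gamma>1,\quad \beta\geq1.
\end{equation}
If $\Sigma$ is not compact, $\tr>0$ denotes the density at infinity. If $\Sigma$ is closed, $\tr$ is the mean value of $\rho_0$.

On flat domains this model has global solutions for large data. We ask whether the same is true on a curved surface, and what the solutions converge to. The curvature changes the problem in two ways. It adds to the momentum equation a force which does not vanish with the density. Also, Killing fields produce no dissipation and cannot be removed by a Galilean change of frame, so the solution need not approach a constant state.

Let $J$ be the rotation by $\pi/2$, and write $\dot v=v_t+\nabla_uv$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Sigma)}$. Put
\[
\theta=\dv u,\qquad \omega=\curl u=-\dv(Ju),\qquad \nu=2\mu+\lambda(\rho),\qquad p=P(\rho)-P(\tr).
\]
We define the effective viscous flux, the viscosity potential and the energy by
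\[
F=\nu\theta-p,\qquad \Lambda(\rho)=\int_{\tr}^\rho\frac{\nu(s)}{s}ds,\qquad
E=\int\Big(\frac12\rho|u|^2+G(\rho)\Big),
\]
where $G(\rho)=\rho\int_{\tr}^\rho s^{-2}(P(s)-P(\tr))ds$.

Our main result reads as follows.

\begin{thm}\label{T1}
Let $\Sigma$ have bounded geometry and let (\ref{laws}) hold. Suppose that
\[
\rho_0-\tr\in H^3,\qquad u_0\in H^3,\qquad \inf\rho_0>0 .
\]
Then (\ref{NS})--(\ref{data}) has a unique global solution with $\rho>0$ and
\begin{equation}\label{class}
(\rho-\tr,u)\in C([0,T];H^3),\qquad u\in L^2(0,T;H^4)
\end{equation}
for every $T>0$. Moreover,
\begin{equation}\label{unif}
\sup_{t\geq0}\Big(\|\rho\|_\infty+\|u\|_{H^1}+\|u\|_{W^{1,4}}+\|\sqrt\rho\,\dot u\|_2+\|(F,\omega)\|_{H^1}
+\int_t^{t+1}\|\dot u\|_{H^1}^2ds\Big)<\infty .
\end{equation}
\end{thm}

\begin{rem}
The range $\beta\geq1$ contains all the power laws covered by the flat results for non-symmetric large data reviewed below. For $\beta=1$ on the flat torus, the density bound in \cite{FHL} depends on the length of the time interval, while (\ref{unif}) does not. Non-orientable surfaces are included by lifting to the double cover and using uniqueness. We do not treat initial vacuum or boundaries.
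\end{rem}

The large time behavior depends on the geometry. The first case of the next theorem includes every metric on a closed surface of genus at least two.

\begin{thm}\label{T2}
In Theorem \ref{T1}, suppose either that $\Sigma$ is closed and has no nonzero Killing field, or that $\Sigma$ is simply connected and $\sup K<0$. Then $\inf_{x,t}\rho>0$, and there are constants $C,c>0$ such that
\[
\|\rho(t)-\tr\|_2+\|\rho(t)-\tr\|_\infty+\|u(t)\|_{H^1}\leq Ce^{-ct}.
\]
\end{thm}

On the unit sphere $\mathbb S^2\subset\mathbb R^3$, the mass $M=\int\rho$ and the angular momentum $L=\int\rho\,x\times u$ are conserved. Let $h(\rho)=\frac{a\gamma}{\gamma-1}\rho^{\gamma-1}$. By a \emph{rotating state} we mean a pair of the form
\begin{equation}\label{rot}
u_\infty=\Omega\times x,\qquad h(\rho_\infty)=\Big(\kappa+\frac12|\Omega\times x|^2\Big)_+,\qquad \Omega\in\mathbb R^3,\ \kappa\in\mathbb R .
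\end{equation}
Choose $w_*>0$ so that $\rho_*=h^{-1}\big(\frac12w_*^2(1-x_3^2)\big)$ has mass $M$, and set $L_*=w_*\int\rho_*(1-x_3^2)$.

\begin{thm}\label{T3}
Let $\Sigma=\mathbb S^2$ in Theorem \ref{T1}. There is exactly one rotating state with the same $M$ and $L$ as the initial data, and
\[
\lim_{t\to\infty}\big(\|\rho(t)-\rho_\infty\|_q+\|u(t)-u_\infty\|_\infty\big)=0,\qquad 1\leq q<\infty .
\]
The density $\rho_\infty$ vanishes on two polar caps of positive area if and only if $|L|>L_*$. In that case $\min_x\rho(x,t)\to0$ as $t\to\infty$.
\end{thm}

\begin{rem}
For the shallow water pressure $\gamma=2$, one finds $L_*=\frac45M\sqrt{3aM/(2\pi)}$. Theorem \ref{T3} shows that a positive lower bound for the density cannot be added to (\ref{unif}).
\end{rem}

The main step in the proof of Theorem \ref{T1} is the upper bound for the density. By the mass equation,
\begin{equation}\label{ode}
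\dot\Lambda+p=-F .
\end{equation}
We estimate $\int\|F\|_\infty dt$ with explicit dependence on $\sup\rho$, and deduce that the maximum of the density cannot rise from $2^{n-1}$ to $2^n$ unless, on average, an energy of order $1/n$ is dissipated. This can happen only finitely many times. Since no decay of the solution is available, all terms which are not integrable in time must be absorbed by the pressure in (\ref{ode}). We arrange this twice, in Proposition \ref{Pmom} and in Proposition \ref{Pdens}.

We close with a review of earlier work. Vaigant and Kazhikhov \cite{VK} found global large solutions in the flat case for $\beta>3$, and Huang and Li \cite{HL} reached $\beta>4/3$. Fan, Jiang, Li and L\"u treated a class of viscosities containing all $\beta>1$, on the torus and the plane \cite{FJLL} and in bounded planar domains with slip \cite{FJLL2}. The case $\beta=1$ is due to Fan, Huang and Lei \cite{FHL} on the torus, and to Li, Liang and Ye \cite{LLY} on the plane with vacuum at infinity. For incompressible flow on manifolds see \cite{CCD,Pi,PSW}. Compressible systems on surfaces and manifolds are derived in \cite{Ko,Li}. We know of no earlier global regularity theorem for general large compressible flows on a curved surface.

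Several of our tools come from the flat theory. The estimates for $\dot u$ are Hoff's \cite{Ho}, in the logarithmic form of \cite{De,HL}. The momentum potential in Proposition \ref{Pmom} is a localized version of the one in \cite{VK,HL}. The use of Lebesgue exponents depending on $\sup\rho$ appears in \cite{FJLL}. Adding a power of $\sup\rho$ to the first order energy, and summing the costs of the dyadic density levels, appear in \cite{LLY}; see also \cite{FHL,FJLL}. The passage from bounds on $F$ to bounds on $\nabla\Lambda$ follows Zhang \cite{Zh}.

\section{Global existence}

By Lemma \ref{Lloc} there is a unique solution on a maximal interval $[0,T^*)$. It satisfies (\ref{class}) for $T<T^*$, and the equations then give
\[
u_t,\ \dot u\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
This is enough for all the computations below.

The constants $C$, $c$ and $R_0$ depend on $\Sigma$, the coefficients and the initial data. They are independent of time and of the number $R$ introduced below. The letter $N$ denotes an exponent depending only on $\beta$ and $\gamma$, which may be enlarged finitely many times.

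\medskip
\noindent\textbf{Claim.} The density is bounded on $\Sigma\times[0,T^*)$.
\medskip

The Ricci identity gives $2\dv Sv=2\nabla\dv v+J\nabla\curl v+2Kv$ and
\begin{equation}\label{boch}
2\int|Su|^2=\int\big(|\nabla u|^2+\theta^2-K|u|^2\big)=\int\big(2\theta^2+\omega^2-2K|u|^2\big).
\end{equation}
Thus the momentum equation takes the form
\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu J\nabla\omega+2\mu Ku .
\end{equation}
The first two terms on the right are orthogonal in $L^2$, so
\begin{equation}\label{orth}
\|\nabla F\|_2+\|\nabla\omega\|_2\leq C(\|\rho\dot u\|_2+\|u\|_2).
\end{equation}
We write
\[
D=\int\big(2\mu|Su|^2+\lambda\theta^2\big)\geq\frac12\int\nu\theta^2,\qquad B=\|\sqrt\rho\,\dot u\|_2,\qquad W=\|\dot u\|_{H^1}.
\]
The energy identity $E'+D=0$ gives
\begin{equation}\label{energy}
\sup_{t<T^*}E(t)+\int_0^{T^*}D\,dt\leq C .
\end{equation}
Recall that $G$ is comparable to $(\rho-\tr)^2$ for $\rho\leq2\tr$, and to $\rho^\gamma$ for $\rho\geq2\tr$.

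We use the isothermal charts $U_\alpha\simeq B_3\subset\mathbb R^2$ and the partition of unity $\{\eta_\alpha\}$ described in the Appendix. The first lemma is a Korn inequality which allows for Killing fields and needs no pointwise bound on the density.

\begin{lem}\label{Lkorn}
For every $t<T^*$ and every vector field $v\in H^1$,
\begin{equation}\label{korn}
\|v\|_{H^1}^2\leq C\int\big(\rho|v|^2+|Sv|^2\big).
\end{equation}
In particular, $\|u\|_{H^1}^2\leq C(1+D)$.
\end{lem}

\begin{proof}
For each $c_0>0$ there is $C$ such that, in every chart and for every measurable $V\subset B_1$ with $|V|\geq c_0$,
\begin{equation}\label{lockorn}
\|v\|_{H^1(B_1)}\leq C\big(\|Sv\|_{L^2(B_1)}+\|v\|_{L^2(V)}\big).
\end{equation}
Suppose not, and take counterexamples $(v_j,V_j)$ with $\|v_j\|_{H^1(B_1)}=1$. Along a subsequence the metrics converge smoothly and $1_{V_j}$ converges weakly-$*$ to some $\zeta\geq0$ with $\int\zeta>0$. By Rellich's theorem and the Euclidean Korn inequality, $v_j$ converges in $H^1$ to a nonzero Killing field $v$ of the limit metric, and $\int\zeta|v|^2=0$. Then $v$ and $\nabla v$ vanish at a density point of $\{\zeta>0\}$. A Killing field with this property is zero, a contradiction.

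Call a chart good if $|B_1\cap\{\rho\geq\tr/2\}|\geq c_0$, where $c_0$ is small. If $\Sigma$ is not compact, then $|\{\rho<\tr/2\}|\leq C$ by (\ref{energy}), so at most $C$ charts are not good. If $\Sigma$ is closed, the set $\{\rho\geq\tr/2\}$ carries at least half of the mass, and $\|\rho\|_\gamma\leq C$. Hence its area is at least $c$, and one of the finitely many charts is good.

Apply (\ref{lockorn}) in the good charts and sum. Each remaining chart is joined to a good one by a chain of at most $C$ charts, in which consecutive discs $B_1$ overlap in a set of area at least $c$. Applying (\ref{lockorn}) along these chains gives (\ref{korn}).
\end{proof}

In the next four propositions we fix $T<T^*$ and a number $R$ such that
\begin{equation}\label{hyp}
\rho\leq R\ \text{ on }\Sigma\times[0,T],\qquad R\geq R_0,
\end{equation}
where $R_0>2\sup\rho_0+4\tr$ is sufficiently large. The energy gives $\int p^2/\nu\leq CR^{\gamma-1}$. We first lower this exponent.

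\begin{prop}\label{Pmom}
There is $\sigma=\sigma(\beta,\gamma)$, with $0<\sigma\leq\min\{1,\gamma-1\}$, such that (\ref{hyp}) implies
\begin{equation}\label{H}
\sup_{t\leq T}\int\frac{p^2}{\nu}\leq CH,\qquad H:=R^{\gamma-1-\sigma}.
\end{equation}
\end{prop}

\begin{proof}
If $\beta>1$, then (\ref{energy}) bounds the integral by $C(1+R^{\gamma-\beta})$, and we take $\sigma=\min\{1,\gamma-1,\beta-1\}$. Now let $\beta=1$. Put
\[
k=9\gamma,\qquad \varrho=\rho1_{\{\rho>2\tr\}},\qquad \mathcal M=1+\|\varrho\|_k .
\]
The set $\{\varrho>0\}$ has area at most $C$.

\textbf{(I)} We construct a potential $\psi$ with $\dot\psi=F+\Gamma$, where
\begin{equation}\label{psi}
\|\psi\|_q\leq C_qR^{1/2}\quad(2\leq q<\infty),\qquad \|\Gamma\|_k\leq C\sqrt{\log R}\,(1+D)\mathcal M .
\end{equation}
Since $J$ is conformally invariant, the covariant components $m_i=\rho u_i$ satisfy, in each chart,
\[
\partial_tm_i+\partial_j(u^jm_i)=\partial_iF+\mu\partial_i^\perp\omega+r_i,\qquad |r|\leq C(\rho|u|^2+|u|).
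\]
Here $\partial^\perp=(-\partial_2,\partial_1)$, and $r$ contains the Christoffel and curvature terms. Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and define
\[
\psi_\alpha=\Delta^{-1}\partial_i(\chi m_i),\qquad \psi=\sum_\alpha\eta_\alpha\psi_\alpha,
\]
where $\Delta^{-1}$ is the Newtonian potential on $\mathbb R^2$. The operator $\Delta^{-1}\partial_i$ maps $L^2(B_3)$ into $L^q(B_1)$ for every $q<\infty$. Hence $\|\psi\|_q\leq C_q\|\rho u\|_2\leq C_qR^{1/2}$.

On $B_1$ we compute
\begin{align*}
\dot\psi_\alpha={}&F+[u^j,\Delta^{-1}\partial_i\partial_j](\chi m_i)\\
&+\Delta^{-1}\partial_i\big(\chi r_i+m_iu^j\partial_j\chi-\mu\omega\partial_i^\perp\chi\big)-\Delta^{-1}\partial_i(F\partial_i\chi)
=:F+I_1^\alpha+I_2^\alpha+I_3^\alpha .
\end{align*}
Thus $\Gamma=I_1+I_2+I_3+I_4$, where $I_l=\sum\eta_\alpha I_l^\alpha$ for $l\leq3$ and $I_4=\sum(u\cdot\nabla\eta_\alpha)\psi_\alpha$.

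The theorem of Coifman, Rochberg and Weiss \cite{CRW} states that the commutator of $\Delta^{-1}\partial_i\partial_j$ with a function $f$ has norm at most $C_k\|f\|_{BMO}$ on $L^k(\mathbb R^2)$. Extend $u^j$ from $B_3$ to an element of $H^1(\mathbb R^2)\subset BMO$. Summing over the charts, we get $\|I_1\|_k\leq C\|u\|_{H^1}\|\rho u\|_k$. With $q=\log R\geq2k$, H\"older's inequality and (\ref{GN}) give
\[
\|\rho u\|_k\leq C\|u\|_k+R^{k/q}\|\varrho\|_k^{1-k/q}\|u\|_q\leq C\sqrt{\log R}\,\mathcal M\|u\|_{H^1}.
\]
Since $\|\varrho\|_4\leq C\mathcal M$, we also have
\[
\|I_2\|_k+\|I_4\|_k\leq C\big(\|\rho|u|^2\|_2+\|u\|_{H^1}+\|u\|_{2k}\|\rho u\|_2\big)\leq C(1+D)\mathcal M .
\]
Finally, $\nabla\chi$ vanishes on $B_2$, and $\int_{U_\alpha}\nu\leq C$. Therefore on $B_1$
\[
|I_3^\alpha|\leq C\|F\|_{L^1(U_\alpha)}\leq C\Big(\int_{U_\alpha}\big(\nu\theta^2+G(\rho)\big)\Big)^{1/2},
\]
and $\|I_3\|_k\leq C(1+D)^{1/2}$. This proves (\ref{psi}).

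\textbf{(II)} Set $\varphi=(\Lambda+\psi-R^{3/5})_+$ and $X=\int\rho\varphi^{k-1}$. By (\ref{ode}),
\[
X'=(k-1)\int\rho\varphi^{k-2}(\Gamma-p).
\]
Let $\mathcal O=\{|\psi|>R^{3/5}/2\}$. For $j\geq0$ and $q>j+2$, (\ref{psi}) gives $\int_{\mathcal O}|\psi|^j\leq C_qR^{3j/5-q/10}$. So the integral over $\mathcal O$ of any fixed polynomial in $R$ and $|\psi|$ is bounded independently of $R$. Since $\varphi\leq CR+|\psi|$, this controls all contributions of $\mathcal O$ below.

Outside $\mathcal O$ we use that $\Lambda$ is comparable to $\rho$ for $\rho\geq2\tr$. There, $\varphi>0$ implies
\[
\rho\geq cR^{3/5},\qquad \varphi\leq C\rho,\qquad p\geq cR^{3(\gamma-1)/5}\varphi,
\]
while $\rho\geq CR^{3/5}$ implies $\varphi\geq c\rho$. It follows that
\[
\mathcal M^k\leq C(X+R^{3k/5}),\qquad \|\rho\varphi^{k-2}\|_{\frac k{k-1}}\leq C\mathcal M^{k-1},\qquad
\int\rho\varphi^{k-2}p\geq cR^{3(\gamma-1)/5}X-C .
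\]
Together with (\ref{psi}), these give
\[
X'+cR^{3(\gamma-1)/5}X\leq C\sqrt{\log R}\,(1+D)(X+R^{3k/5}).
\]
For $R_0$ large, we conclude that $X'\leq C\sqrt{\log R}\,DX$ whenever $X\geq R^{3k/5}$. Also $X(0)\leq C$, because $\varphi(\cdot,0)$ vanishes outside $\mathcal O$. By (\ref{energy}),
\[
X\leq CR^{3k/5}e^{C\sqrt{\log R}},\qquad\text{and so}\qquad \mathcal M\leq CR^{2/3}.
\]
Interpolating between $L^\gamma$ and $L^k$, we obtain
\[
\int\frac{p^2}{\nu}\leq C+C\int\varrho^{2\gamma-1}\leq C\mathcal M^{\frac{k(\gamma-1)}{k-\gamma}}\leq CR^{\frac34(\gamma-1)}.
\]
We take $\sigma=\min\{1,(\gamma-1)/4\}$.
\end{proof}

By (\ref{H}), $|2\int p\theta|\leq\frac12D+CH$. We can therefore fix $C_1$, independent of $R$, such that
\begin{equation}\label{Y}
Y:=D-2\int p\theta+C_1H\quad\text{satisfies}\quad \tfrac12D+H\leq Y\leq2D+2C_1H .
\end{equation}
In particular $Y\geq1$ and $\|u\|_{H^1}^2\leq CY$. Put
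\[
A=\sqrt R\,B+Y,\qquad f=|\nabla u|^2+|u|^2 .
\]

\begin{lem}
Under (\ref{hyp}),
\begin{equation}\label{ell}
\|(F,\omega)\|_2\leq CR^NY^{1/2},\qquad \|(F,\omega)\|_{H^1}\leq CA,\qquad \|f\|_2\leq CR^NY^{1/2}A .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from the definition of $F$. By (\ref{energy}) and Sobolev's inequality, there is a constant $\rho_1$ so large that
\[
\|F\|_{L^2(\{\rho>\rho_1\})}\leq|\{\rho>\rho_1\}|^{1/4}\|F\|_4\leq\tfrac12(\|F\|_2+\|\nabla F\|_2).
\]
On $\{\rho\leq\rho_1\}$ the $L^2$ norm of $F$ is at most $CY^{1/2}$. Hence $\|F\|_2\leq\|\nabla F\|_2+CY^{1/2}$, and (\ref{orth}) gives the second bound. By (\ref{divcurl}),
\[
\|f\|_2\leq C\big(\|F\|_4+\|\omega\|_4+\|p\|_4+\|u\|_4\big)^2 .
\]
The third bound now follows from (\ref{GN}), since $\|p\|_4\leq CR^\gamma$ and $A\geq Y\geq1$.
\end{proof}

\begin{prop}\label{Pfirst}
Under (\ref{hyp}),
\begin{equation}\label{first}
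Y'+B^2\leq CR(\log R)Y^2,\qquad \sup_{t\leq T}\log Y\leq CR\log R .
\end{equation}
\end{prop}

\begin{proof}
Multiplying (\ref{mom}) by $\dot u$, we get
\[
B^2=-\int F\dv\dot u-\mu\int\omega\curl\dot u+2\mu\int Ku\cdot\dot u .
\]
On a surface,
\[
\dv\dot u=\dot\theta+\theta^2-2\det\nabla u+K|u|^2,\qquad \curl\dot u=\dot\omega+\omega\theta .
\]
The curvature force carries no factor $\sqrt\rho$, so we do not estimate it by $B$. We write instead
\[
2\int Ku\cdot\dot u=\frac d{dt}\int K|u|^2-\int|u|^2\dv(Ku).
\]
By (\ref{boch}), $D=\int(\nu\theta^2+\mu\omega^2-2\mu K|u|^2)$, so this time derivative is exactly the one needed to form $D'$. Using $\dot\rho=-\rho\theta$ and $\frac d{dt}\int\phi=\int(\dot\phi+\theta\phi)$, we find
\begin{align*}
\frac d{dt}\Big(D-2\int p\theta\Big)+2B^2=\int\Big\{&(\nu-\rho\nu')\theta^3+2(\rho P'-p-F)\theta^2-\mu\omega^2\theta\\
&+2F(2\det\nabla u-K|u|^2)-2\mu|u|^2\dv(Ku)\Big\}.
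\end{align*}
Since $|\nu-\rho\nu'||\theta|\leq C|F+p|$, it follows that
\begin{equation}\label{basic}
\frac d{dt}\Big(D-2\int p\theta\Big)+2B^2\leq C\int(|F|+|\omega|)f+C\int(1+|p|)\theta^2+C\|u\|_{H^1}^3 .
\end{equation}
We have $(1+|p|)/\nu\leq CR^{\gamma-1}\leq CRH$, so the last two terms are at most $CRY^2$. For the first term take $q=\log R$. By (\ref{GN}), (\ref{ell}) and $\|f\|_1\leq CY$,
\begin{align*}
\int(|F|+|\omega|)f&\leq C\|(F,\omega)\|_q\|f\|_1^{1-\frac2q}\|f\|_2^{\frac2q}\\
&\leq C\sqrt q\,(R^NY^{\frac12})^{\frac2q}A^{1-\frac2q}\,Y^{1-\frac2q}(R^NY^{\frac12}A)^{\frac2q}
\leq C\sqrt{\log R}\,AY .
\end{align*}
Young's inequality gives the first part of (\ref{first}).

Choose $C_2\geq4C_1$, independent of $R$, with $Y(0)\leq C_2H$. When $Y\geq C_2H$, (\ref{Y}) gives $Y\leq4D$, and so $(\log Y)'\leq CR(\log R)D$. Integrating from the last time at which $Y\leq C_2H$ and using (\ref{energy}), we get the second part.
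\end{proof}

At the next order, any fixed power of $R$ is acceptable. Let $Z=B^2+Y^2$.

\begin{prop}\label{Psecond}
Under (\ref{hyp}), for every interval $I\subset[0,T]$,
\begin{equation}\label{second}
\sup_{t\leq T}\log Z\leq CR^N,\qquad \int_I\frac{W^2}{Z}dt\leq CR^N\Big(1+\int_IY\,dt\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathbb T=2\mu Su+(\lambda\theta-p)g$. Then $\int\rho\dot u\cdot v=-\int\mathbb T:\nabla v$ for every test field $v$. Differentiate this identity in time, subtract the same identity for $\dot v$, and use
\begin{equation}\label{comm}
(\nabla_jv)^{\textstyle\cdot}=\nabla_j\dot v-(\nabla_ju^l)\nabla_lv+\mathrm{Rm}(u,\partial_j)v ,
\end{equation}
where $\mathrm{Rm}$ is the curvature tensor. This gives
\[
\int\rho\ddot u\cdot v=-\int(\dot{\mathbb T}+\theta\mathbb T):\nabla v+\int\mathbb T^{ij}\big((\nabla_ju^l)\nabla_lv-\mathrm{Rm}(u,\partial_j)v\big)_i .
\]
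Computing $\dot{\mathbb T}$ from (\ref{comm}) with $v=u$, we obtain
\begin{equation}\label{acc}
\rho\ddot u-\mathcal L\dot u=\dv Q+Q_0,\qquad \mathcal Lv:=\dv\big(2\mu Sv+\lambda(\dv v)g\big).
\end{equation}
Here $Q$ is a sum of contractions of $\nabla u\otimes\nabla u$, $Ku\otimes u$ and $\nabla u$, with coefficients which are smooth functions of $\rho>0$, and
\[
|Q|+|Q_0|\leq C\nu f+C(1+P)f^{1/2}.
\]
By (\ref{ell}), $\|Q\|_2+\|Q_0\|_2\leq CR^NY^{1/2}A$. Multiply (\ref{acc}) by $\dot u$ and apply Lemma \ref{Lkorn} to $\dot u$. We get
\[
(B^2)'+cW^2\leq CB^2+CR^NYA^2 .
\]
Since $A^2\leq2RZ$, this and (\ref{first}) imply
\begin{equation}\label{logZ}
(\log Z)'+cW^2/Z\leq CR^NY .
\end{equation}

On a time interval of length at most one, $\int Y\leq CH$, and hence $\int B^2/Y\leq CR^N$ by (\ref{first}). For $t\geq1$ there is therefore $s\in[t-1,t]$ with $B^2(s)\leq CR^NY(s)$, so that $\log Z(s)\leq CR^N$. For $t<1$ the last bound holds with $s=0$. Integrating (\ref{logZ}) over $[s,t]$, and then over $I$, proves (\ref{second}).
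\end{proof}

\begin{prop}\label{Pflux}
Under (\ref{hyp}), for every interval $I=[t',t'']\subset[0,T]$,
\begin{equation}\label{flux}
\int_I\|F\|_\infty dt\leq C\Big(1+\log Y(t')+R\log R\int_IY\,dt\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix $N$ so that (\ref{ell}) and (\ref{second}) hold. At each time we apply (\ref{morrey}) to $F$, with
\[
\ell=R^{-N-4}Y^{-1/2},\qquad q=\log R,\qquad s=\log(1/\ell).
\]
By (\ref{first}), $4\leq s\leq CR^2$. Since $Y\leq A$, (\ref{GN}) and (\ref{ell}) give
\[
\ell^{-2/q}\|F\|_q\leq C\sqrt q\,\big(R^{2N+4}Y/A\big)^{2/q}A\leq C\sqrt{\log R}\,A .
\]
From (\ref{mom}), (\ref{CZ}) and (\ref{GN}),
\[
\ell^{1-2/s}\|\nabla F\|_s\leq C\ell s^{3/2}(RW+A)\leq CR^{-N}Y^{-1/2}W+CA .
\]
Now $Y^{-1/2}W\leq W^2/Z+Z/Y$ and $Z/Y=B^2/Y+Y$. Therefore
\[
\|F\|_\infty\leq C\Big(\frac{B^2}{Y}+R(\log R)Y+R^{-N}\frac{W^2}{Z}\Big).
\]
Integrate over $I$. The first term is bounded by dividing (\ref{first}) by $Y$, and the last by (\ref{second}).
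\end{proof}

We can now prove the Claim.

\begin{prop}\label{Pdens}
We have $\rho\leq C$ on $\Sigma\times[0,T^*)$, and (\ref{unif}) holds on $[0,T^*)$.
\end{prop}

\begin{proof}
Let $R_n=2^n$, and fix a large integer $n_0$ with $R_{n_0}\geq R_0$. Suppose that $\|\rho(t)\|_\infty$ reaches $R_{n_1}$ for some $n_1>n_0$. For $n_0\leq n\leq n_1$, let $t_n$ be the first time at which $\|\rho\|_\infty=R_n$, and put $t_{n_0-1}=0$. Define
\[
\delta_n=\int_{t_{n-1}}^{t_n}D\,dt,\qquad e_n=2^{-n}+\sum_{j=n_0}^n2^{j-n}\delta_j .
\]
By (\ref{energy}), $\sum_ne_n\leq C$.

Let $H_n$ and $Y_n$ be the quantities in (\ref{H}) and (\ref{Y}) for $R=R_n$. For $j\leq n$, the difference $Y_n-Y_j$ is a nonnegative constant. So (\ref{first}) with $R=R_j$ gives $Y_n'\leq CjR_jY_n^2$ on $[t_{j-1},t_j]$. Arguing as at the end of the proof of Proposition \ref{Pfirst}, we find
\begin{equation}\label{Yn}
\sup_{t\leq t_n}\log Y_n\leq\log(C_2H_n)+C\sum_{j=n_0}^njR_j\delta_j\leq CnR_ne_n .
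\end{equation}

Let $n>n_0$. Since $\rho-\tr$ vanishes at infinity, some particle has density $R_n$ at time $t_n$. Let $t'$ be the last earlier time at which this particle has density $R_n/2$. Then $I=[t',t_n]\subset[t_{n-1},t_n]$, and $p\geq cR_n^\gamma$ along its path during $I$. Also $\Lambda(R_n)-\Lambda(R_n/2)\geq cR_n$, because $\beta\geq1$.

Integrate (\ref{ode}) along this path, and use (\ref{flux}), (\ref{Yn}) and $\int_IY_n\leq C(\delta_n+H_n|I|)$. We get
\[
cR_n+cR_n^\gamma|I|\leq\int_I\|F\|_\infty dt\leq CnR_ne_n+CnR_n^{\gamma-\sigma}|I| .
\]
These constants do not depend on $n_0$. For $n_0$ large, the last term is absorbed on the left, whatever the length of $I$. Hence $e_n\geq c/n$, and
\[
\sum_{n=n_0+1}^{n_1}\frac1n\leq C .
\]
This bounds $n_1$, and so bounds the density.

Now (\ref{hyp}) holds with one value of $R$ for all $T<T^*$. The remaining bounds in (\ref{unif}) follow from (\ref{ell}) and (\ref{second}).
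\end{proof}

It remains to estimate the higher derivatives. Here the bounds may depend on the length of the time interval.

\begin{prop}\label{Phigh}
If $T^*<\infty$, then $\inf_{\Sigma\times[0,T^*)}\rho>0$ and $\sup_{t<T^*}\|(\rho-\tr,u)\|_{H^3}<\infty$.
\end{prop}

\begin{proof}
All time norms are taken over $(0,T^*)$.

\textbf{(I)} By (\ref{unif}), (\ref{mom}) and (\ref{CZ}),
\begin{equation}\label{W14}
\|(F,\omega)\|_{W^{1,4}}+\|(F,\omega,\theta)\|_\infty\leq C(1+W),
\end{equation}
and $W\in L^2_t$. Thus (\ref{ode}) bounds $\Lambda$ from below, and $\rho$ is bounded away from zero. Differentiating (\ref{ode}) gives, for $q=2,4$,
\[
\frac d{dt}\|\nabla\Lambda\|_q\leq C(1+\|\nabla u\|_\infty)\|\nabla\Lambda\|_q+\|\nabla F\|_q .
\]
From $\theta=(F+p)/\nu$ and (\ref{divcurl}), we have $\|u\|_{W^{2,4}}\leq C(1+W)(1+\|\nabla\Lambda\|_4)$. By (\ref{BKM}), the function $y=\log(e+\|\nabla\Lambda\|_4)$ satisfies $y'\leq C(1+W^2)y$. Gronwall's inequality and (\ref{divcurl}) now give
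\begin{equation}\label{step1}
\nabla\rho\in L^\infty_t(L^2\cap L^4),\qquad u\in L^\infty_tH^2\cap L^2_tW^{2,4},\qquad \nabla u\in L^2_tL^\infty .
\end{equation}

\textbf{(II)} Let $v=\dot u$. By (\ref{acc}) and (\ref{step1}),
\[
\rho v_t-\mathcal Lv=\dv Q+Q_0-\rho\nabla_uv=:\Phi\in L^2_tL^2 .
\]
We have $\mathcal Lv=\nabla(\nu\dv v)+\mu J\nabla\curl v+2\mu Kv$. Orthogonality, (\ref{divcurl}) and the bound on $\|\nabla\rho\|_4$ give $\|v\|_{H^2}\leq C(\|\mathcal Lv\|_2+W)$. Multiplying the equation by $v_t$, we get
\begin{align*}
\int\rho|v_t|^2+\frac12\frac d{dt}\int\big(2\mu|Sv|^2+\lambda(\dv v)^2\big)
&=\int\Phi\cdot v_t+\frac12\int\lambda_t(\dv v)^2\\
&\leq\|\Phi\|_2\|v_t\|_2+CW\|v\|_{H^2},
\end{align*}
because $\lambda_t\in L^\infty_tL^2$. Since $v(0)\in H^1$, we conclude that $\dot u\in L^\infty_tH^1\cap L^2_tH^2$.

\textbf{(III)} Apply (\ref{divcurl}) to $\nabla F$ and $J\nabla\omega$. By (\ref{mom}), $F,\omega\in L^\infty_tH^2$. Differentiating (\ref{ode}) twice gives
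\[
\frac d{dt}\|\Lambda\|_{H^2}\leq C(1+\|\nabla u\|_\infty)\|\Lambda\|_{H^2}+C\big(1+\|u\|_{W^{2,4}}+\|F\|_{H^2}\big).
\]
Hence $\rho-\tr\in L^\infty_tH^2$. Since $H^2$ is an algebra, (\ref{divcurl}) then yields $u\in L^\infty_tH^3$ and $F\in L^2_tH^3$. Finally,
\[
\frac d{dt}\|\Lambda\|_{H^3}\leq C(1+\|u\|_{H^3})\|\Lambda\|_{H^3}+C\|F\|_{H^3},
\]
so $\rho-\tr\in L^\infty_tH^3$.
\end{proof}

By Lemma \ref{Lloc} and Proposition \ref{Phigh}, $T^*=\infty$. Together with Proposition \ref{Pdens}, this proves Theorem \ref{T1}.

\section{Large time behavior}

\begin{proof}[Proof of Theorem \ref{T2}]
In both cases
\begin{equation}\label{gap}
\|u\|_{H^1}^2\leq CD,\qquad \|F-\bar F\|_2\leq C\|\nabla F\|_2,
\end{equation}
where $\bar F$ is the mean of $F$ if $\Sigma$ is closed, and $\bar F=0$ otherwise. On a closed surface, the first inequality follows from (\ref{boch}) and Rellich's theorem, and the second is Poincar\'e's inequality. In the other case, the first is immediate from (\ref{boch}), and the second is McKean's inequality $\|\nabla F\|_2^2\geq\frac14|\sup K|\,\|F\|_2^2$, see \cite{Mc}.

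By the choice of $\tr$,
\[
c\|\rho-\tr\|_2^2\leq\int(\rho-\tr)p=\int(\rho-\tr)\big(\nu\theta-(F-\bar F)\big).
\]
The density is bounded, so (\ref{orth}) and (\ref{gap}) give
\begin{equation}\label{coer}
E+\|(F,\omega)\|_{H^1}^2\leq C(B^2+D).
\end{equation}
By (\ref{unif}) and (\ref{coer}),
\[
\int(|F|+|\omega|)f\leq C\|(F,\omega)\|_4\|u\|_{W^{1,4}}\|u\|_{H^1}\leq C(B+D^{1/2})D^{1/2}.
\]
Thus (\ref{basic}) becomes $\frac d{dt}(D-2\int p\theta)+B^2\leq CD$. For $C_3$ large, the functional $\mathcal E=C_3E+D-2\int p\theta$ is comparable to $E+D$, and
\[
\mathcal E'\leq-(B^2+D)\leq-c\,\mathcal E .
\]
Hence $\|\rho-\tr\|_2+\|u\|_{H^1}+\|F\|_2\leq Ce^{-ct}$.

By (\ref{morrey}) and (\ref{W14}), $\|F\|_\infty\leq C\|F\|_2^{1/3}(1+W)^{2/3}$. So (\ref{unif}) gives $\int_t^{t+1}\|F\|_\infty ds\leq Ce^{-ct}$. Since $p$ and $\Lambda$ have the same sign, (\ref{ode}) implies
\[
\frac d{dt}|\Lambda|+|p|\leq\|F\|_\infty
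\]
along each particle path. Therefore $|\Lambda|\leq C$, which is the lower bound for $\rho$. It follows that $|p|\geq c|\Lambda|$, and the same inequality gives $\|\Lambda\|_\infty\leq Ce^{-ct}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The Killing fields of $\mathbb S^2$ are the fields $\Omega\times x$. Testing the momentum equation with them shows that $L$ is constant.

\textbf{(I)} We classify the rotating states of mass $M$. Write $\Omega=we$ with $w\geq0$ and $|e|=1$, and let $z=1-(x\cdot e)^2$. The mass determines $\kappa=\kappa(w)$ in (\ref{rot}) uniquely and continuously. Call the resulting density $\rho_w$. By symmetry, the angular momentum is $w\mathcal I(w)e$, where $\mathcal I(w)=\int\rho_wz$.

If $w_1<w_2$, then $\rho_{w_2}-\rho_{w_1}$ has integral zero, and for some $z_0$ it is nonpositive for $z<z_0$ and nonnegative for $z>z_0$. Hence
\[
\mathcal I(w_2)-\mathcal I(w_1)=\int(\rho_{w_2}-\rho_{w_1})(z-z_0)\geq0 .
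\]
Since $\mathcal I(0)>0$, the function $w\mathcal I(w)$ increases strictly from $0$ to $\infty$. So $M$ and $L$ determine exactly one rotating state. It has vacuum caps if and only if $\kappa(w)<0$. This means $w>w_*$, that is, $|L|>L_*$.

\textbf{(II)} We use compactness of time translates, as in \cite{FP}. Let $t_n\to\infty$, and put $(\rho_n,u_n)(t)=(\rho,u)(t_n+t)$ for $t\in[0,1]$. All limits are taken along a subsequence.

By (\ref{unif}), $u_n$ is bounded in $L^\infty_tW^{1,4}$ and $\partial_tu_n$ is bounded in $L^2_tL^2$. So $u_n$ converges uniformly to some $\hat u$. By (\ref{energy}), $Su_n\to0$ in $L^2_tL^2$. Hence $\hat u=\Omega(t)\times x$, with $\Omega\in H^1(0,1)$.

Next, $P(\rho_n)=P(\tr)-F_n+\nu(\rho_n)\theta_n$ is the sum of a sequence bounded in $L^\infty_tH^1$ and a sequence tending to zero in $L^2_tL^2$. Its time derivative
\[
-\dv(P(\rho_n)u_n)-(\gamma-1)P(\rho_n)\theta_n
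\]
is bounded in $L^\infty_tH^{-1}$. Splitting into low and high spherical harmonics, we see that $P(\rho_n)$ is precompact in $L^2_tL^2$. Thus $\rho_n\to\hat\rho$ in $L^2_tL^2$. By the mass equation, $\rho_n(t)$ also converges weakly in $L^2$, uniformly in $t$.

\textbf{(III)} The viscous stress tends to zero, and $\nabla_{\hat u}\hat u=-\frac12\nabla|\hat u|^2$ for a Killing field. The limit of (\ref{NS}) therefore gives
\[
\nabla P(\hat\rho)=\hat\rho\Big(\frac12\nabla|\hat u|^2-\Omega'(t)\times x\Big).
\]
For almost every $t$, $P(\hat\rho)$ is Lipschitz, so $\{\hat\rho>0\}$ is open and nonempty. On this set $\Omega'\times x=\nabla(\frac12|\hat u|^2-h(\hat\rho))$. Taking the curl gives $\Omega'\cdot x=0$ on an open subset of the sphere, so $\Omega'=0$.

On each component of $\{\hat\rho>0\}$ we then have $h(\hat\rho)=\kappa+\frac12|\hat u|^2$ for some constant $\kappa$, and $\hat\rho$ vanishes on its boundary. The component is thus open and closed in the connected set $\{\kappa+\frac12|\hat u|^2>0\}$, and equals it. This set is either the sphere or a band containing the equator, so there is only one component. Hence $(\hat\rho,\hat u)$ is a rotating state. It has mass $M$ and angular momentum $L$, so it equals $(\rho_\infty,u_\infty)$.

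Finally, $\frac d{dt}\int\rho_n^2=-\int\rho_n^2\theta_n$ tends to zero in $L^1(0,1)$. Hence $\|\rho_n(0)\|_2\to\|\rho_\infty\|_2$, and the weak convergence of $\rho_n(0)$ is strong. Since the sequence $t_n$ was arbitrary and $\rho$ is bounded, the theorem follows.
\end{proof}

\section{Appendix}

A surface of bounded geometry has an atlas of oriented isothermal charts $U_\alpha\simeq B_3$ with the following properties. In each chart $g=e^{2\phi_\alpha}|dx|^2$, with $\phi_\alpha$ bounded in every $C^j$ uniformly in $\alpha$. The sets $U_\alpha$ have bounded overlap, and the discs $B_{1/2}$ cover $\Sigma$.

To construct it, rescale normal coordinates on balls of a small fixed radius, so that the metric is uniformly close to the Euclidean one. The harmonic function with boundary values $x^1$ and its conjugate are then isothermal coordinates, and Schauder estimates give the uniform bounds. Center these charts at the points of a sufficiently fine maximal separated set. We fix a partition of unity $\{\eta_\alpha\}$ supported in the discs $B_1$, with uniformly bounded derivatives.

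\begin{lem}
For functions $f_1,f_2$, vector fields $v$, and $2\leq q<\infty$, $4\leq s<\infty$, $0<\ell\leq1$, $j\geq0$,
\begin{align}
\|f_1\|_q&\leq C\sqrt q\,\|f_1\|_2^{2/q}\|f_1\|_{H^1}^{1-2/q},\label{GN}\\
\|f_1\|_\infty&\leq C\big(\ell^{-2/q}\|f_1\|_q+\ell^{1-2/s}\|\nabla f_1\|_s\big),\label{morrey}\\
\|\nabla f_1\|_q+\|\nabla f_2\|_q&\leq Cq\big(\|\nabla f_1+J\nabla f_2\|_q+\|(f_1,f_2)\|_q\big),\label{CZ}\\
\|v\|_{W^{j+1,q}}&\leq C_{j,q}\big(\|(\dv v,\curl v)\|_{W^{j,q}}+\|v\|_q\big),\label{divcurl}\\
\|\nabla v\|_\infty&\leq C\big(1+\|(v,\dv v,\curl v)\|_\infty\big)\log\big(e+\|v\|_{W^{2,4}}\big).\label{BKM}
\end{align}
Here $C$ depends only on $\Sigma$, and (\ref{GN}) also holds for vector fields.
\end{lem}

\begin{proof}
For (\ref{morrey}), compare $f_1$ with its mean on a ball of radius $c\ell$ and use Morrey's inequality, whose constant is uniform for $s\geq4$.

For functions supported in $B_3\subset\mathbb R^2$, (\ref{GN}) is the Gagliardo--Nirenberg inequality, with the dependence on $q$ recorded in \cite{HL}. Inequalities (\ref{CZ}) and (\ref{divcurl}) are the Calder\'on--Zygmund estimates, the second order Riesz transforms having norm $O(q)$ on $L^q$. Inequality (\ref{BKM}) is the Beale--Kato--Majda inequality, in the form given in \cite{HLX}.

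Apply these to $\eta_\alpha f_i$ and to the covariant components of $\eta_\alpha v$. The Euclidean divergence and curl of the covariant components of $v$ are $e^{2\phi_\alpha}\dv v$ and $e^{2\phi_\alpha}\curl v$. So localization produces only the lower order terms displayed above. Summing $q$-th powers over $\alpha$, or taking the supremum, finishes the proof.
\end{proof}

\begin{lem}\label{Lloc}
For data as in Theorem \ref{T1}, there is a unique solution with $\rho>0$ in the class (\ref{class}) on some interval $[0,T]$. A lower bound for $T$ depends on the data only through $\tr$, $\inf\rho_0$ and $\|(\rho_0-\tr,u_0)\|_{H^3}$.
\end{lem}

\begin{proof}
This is the classical iteration, see \cite{MN}. We recall it to show that the curvature contributes only lower order terms. Let $\bar u$ have norm at most $\mathcal A$ in $L^\infty_tH^3\cap L^2_tH^4$, and solve $\rho_t+\dv(\rho\bar u)=0$ by characteristics. For $T$ small in terms of $\mathcal A$, the transport estimate gives $\rho\geq\frac12\inf\rho_0$ and $\|\rho-\tr\|_{H^3}\leq2\|\rho_0-\tr\|_{H^3}+1$.

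Then solve the linear system
\[
u_t-\rho^{-1}\mathcal Lu=-\nabla_{\bar u}\bar u-\rho^{-1}\nabla P,\qquad u(0)=u_0 .
\]
It is uniformly strongly parabolic, with principal part $\rho^{-1}(\mu\Delta+(\mu+\lambda)\nabla\dv)$. Commuting covariant derivatives produces lower order terms with bounded coefficients. The energy estimate is therefore
\[
\frac d{dt}\|u\|_{H^3}^2+c\|u\|_{H^4}^2\leq C\|u\|_{H^3}^2+C(1+\mathcal A^4),
\]
with $c$ and $C$ independent of $\mathcal A$. For $\mathcal A$ large and $T$ small, the map $\bar u\mapsto u$ preserves the ball of radius $\mathcal A$. The $L^2$ estimates for the differences of two densities and two velocities show that it is a contraction in $L^\infty_tL^2\cap L^2_tH^1$, and they also give uniqueness. Continuity in $H^3$ follows from $u\in L^2_tH^4\cap H^1_tH^2$ and the transport equation.
\end{proof}

\end{document}
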